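\documentclass[letterpaper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Gpd}{\mathbf{Gpd}}
\newcommand{\GpdH}{\mathbf{Gpd}^{\mathcal H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Flux}{\mathrm{Flux}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\step}[2]{\par\vspace{1ex}\noindent\textbf{Step #1:} \textit{#2}\par\vspace{1ex}}
\renewcommand{\labelenumi}{\textit{\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
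\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\bf Flux and the classification of symplectic groupoids of log symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symplectic groupoids of a log symplectic manifold are governed by loops in and around its symplectic leaves. We classify all of them, Hausdorff or not, with no properness or compactness assumption, and we allow the degeneracy locus to have real or complex normal crossings. This extends the classification by Gualtieri and Li of the Hausdorff groupoids of proper log symplectic manifolds. The main tool is a lifting theorem, which uses a flux homomorphism to compare the groupoids of a symplectic Lie algebroid with those of its Poisson structure. We obtain a necessary and sufficient condition for the existence of a Hausdorff symplectic groupoid. It always holds for simple normal crossings, but it fails for a compact normal crossing example of dimension six.
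\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The source-connected symplectic groupoids of a connected symplectic manifold correspond to the normal subgroups of its fundamental group. If a Poisson structure is symplectic only on a dense open set, each of its groupoids still selects a normal subgroup for every open leaf. To classify the groupoids, one must decide how these data extend across the degeneracy locus, and when the extension is Hausdorff.

Gualtieri and Li~\cite{GL} classified the Hausdorff groupoids of \emph{proper} log symplectic manifolds. These degenerate along a smooth hypersurface, each component of which is compact and contains a compact leaf. Properness makes the components mapping tori, and both the blow-up construction and the local models of~\cite{GL} rely on this. Without properness, the adjoint groupoid exists by work of Debord~\cite{Deb}, and Androulidakis and Zambon~\cite{AZ} showed that it is symplectic. Explicit groupoids are known for some singular degeneracy loci, such as those of cluster manifolds~\cite{LR} and Hilbert schemes~\cite{MPS}. Del Hoyo and L\'opez Garcia~\cite{dHL} showed that if a Lie algebroid has a Hausdorff integration then it has a maximal one, leaving aside the question of existence. Wensink~\cite{Wen} answered that question for the elliptic tangent bundle of a normal crossing divisor, and gave local models for the symplectic groupoids of elliptic Poisson structures.

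In this paper we classify all source-connected symplectic groupoids of all log symplectic manifolds. For a smooth hypersurface the answer is short: one chooses, for every symplectic leaf, a normal subgroup of its fundamental group consisting of two-sided loops, and the choice must be stable under small displacements of loops (Corollary~\ref{smoothall}). Our results hold equally for normal crossing divisors (Theorem~\ref{all}), and so they cover the log symplectic manifolds of~\cite{GLPR}, the Poisson structures of stable generalized complex manifolds~\cite{CG}, and holomorphic log symplectic manifolds with normal crossings.

The Hausdorff groupoids are classified in Theorem~\ref{haus} by two conditions on the subgroups attached to the open leaves. The first is a matching condition in codimension one. The second concerns loops along which the branches of the divisor are permuted or conjugated, and is a Poisson counterpart of Wensink's obstruction. When the divisor is compact, both are expressed by a graph of groups and the periods of the residues (Theorem~\ref{graph}). In the proper case this recovers the theorem of~\cite{GL}, with one additional condition at one-sided components (Remark~\ref{compare}). It follows that the adjoint groupoid is Hausdorff whenever the crossings are simple. In contrast, Example~\ref{nohaus} is a compact log symplectic $6$-manifold with no Hausdorff integration at all.

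Our method uses no normal form for the symplectic structure. Instead we ask which loops in the groupoid of the log tangent bundle lift to the symplectic groupoid. The obstruction is a flux, and when it vanishes a Moser argument produces the lift (Theorem~\ref{lifting}). This is modelled on Banyaga's theorem that a symplectic isotopy of zero flux can be deformed to a Hamiltonian one~\cite{Ban}; see Xu~\cite{Xu} for flux on symplectic groupoids. The lifting theorem places no restriction on the singularities of the algebroid, but we derive a topological classification from it only for normal crossings.

\subsection{Log symplectic manifolds}

\subsubsection{Symplectic algebroids}

\begin{definition}
A Lie algebroid over $M$ with anchor $\rho$ is \emph{generically tangent} if the open set $V\subset M$ where $\rho$ is invertible is dense. By a \emph{symplectic algebroid} (cf.~\cite{NT}) we mean a generically tangent algebroid $E$ with a closed nondegenerate form $\omega\in\Gamma(\wedge^2E^*)$.
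\end{definition}

Define $\lambda:T^*M\to E$ by $\iota_{\lambda\alpha}\omega=\rho^*\alpha$. Then $\pi=\rho\lambda$ is a Poisson structure, whose open leaves are the components $V_i$ of $V$. Its Lie algebroid $A=T^*_\pi M$ is generically tangent, and $\lambda:A\to E$ is a morphism, since it is one over $V$. At each point,
\begin{equation}\label{imlambda}
\im\lambda=(\ker\rho)^\omega,\qquad \ker\lambda=\mathrm{Ann}(\im\rho).
\end{equation}

\subsubsection{Normal crossings}

\begin{definition}
A \emph{normal crossing divisor} is a closed set $D\subset M$ together with a maximal atlas of charts $(z_1,\dots,z_k,y)$, where $z_a$ takes values in $\FF_a\in\{\RR,\CC\}$ and $y\in\RR^m$, in which $D=\{z_1\cdots z_k=0\}$. Near a point in the overlap of two charts, the coordinates $z_a$ vanishing at that point must agree up to order, complex conjugation, and multiplication by nowhere vanishing smooth functions.

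The \emph{log tangent bundle} $E=T_DM$ is the algebroid of vector fields $X$ such that each $X(z_a)$ is divisible by $z_a$. A \emph{log symplectic manifold} is a pair $(M,D)$ with a symplectic form $\omega$ on $T_DM$.
\end{definition}

The sets $\{z_a=0\}$ are the \emph{branches} of $D$. We call $D$ \emph{real} if every $\FF_a$ is $\RR$. The log symplectic manifolds of~\cite{GL,GMP} are those for which $D$ is a smooth real hypersurface. The real part of a holomorphic log symplectic form with normal crossing poles is an example with every $\FF_a=\CC$.

In a chart, $E$ is the algebroid of the local action of the vector group $\ee\times\RR^m$, where $\ee=\prod_a\FF_a$, given by
\begin{equation}\label{action}
\zeta\cdot(z,y)=(e^{\zeta_1}z_1,\dots,e^{\zeta_k}z_k,\;y+\zeta'),\qquad \zeta=(\zeta_1,\dots,\zeta_k,\zeta').
\end{equation}
The orbits of $E$ are called \emph{strata}, and those of codimension one are \emph{walls}. In a chart centred at one of its points, a stratum $S$ is $\{z=0\}$. The bundle $\ker\rho|_S$ is flat with fibre $\ee$, and we denote it by $\ee$ as well. Its monodromy is finite, as it only permutes and conjugates the factors $\FF_a$. We call $D$ \emph{simple} if this monodromy is trivial on every stratum. Smooth real hypersurfaces are simple, and so are real or holomorphic simple normal crossing divisors in the usual sense.

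\subsubsection{Characteristic loops}

For a stratum $S\subset D$, we use $(z,y)$ also as coordinates on the normal bundle $NS$, and we let $N^\circ S\subset NS$ be the set where no $z_a$ vanishes. Linearizing vector fields along $S$ identifies $T(N^\circ S)$ with the pullback of $E$, again by~\eqref{action}. Thus $\omega$ induces an $\ee$-invariant symplectic form $\omega_S$ on $N^\circ S$, obtained by setting $z=0$ in the coefficients of $\omega$. The \emph{residue} is the $\ee^*$-valued $1$-form $\theta$ on $N^\circ S$ given by
\[
\langle\theta,\zeta\rangle=\iota_\zeta\omega_S,\qquad \zeta\in\ee .
\]
It is closed and pointwise surjective. By~\eqref{imlambda}, its kernel is the pullback of $\im\lambda$, so the leaves of $\ker\theta$ project to symplectic leaves of $\pi$.

\begin{definition}
The leaves of $\ker\theta$ are called \emph{characteristic leaves}, and loops in them are \emph{characteristic loops}. A loop in $N^\circ S$ is \emph{twisted} if the monodromy of $\ee$ along it is nontrivial.
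\end{definition}

Given a loop $\ell$ in $N^\circ S$, choose a smooth family of loops $\gamma_\epsilon$ in $M$ such that $\gamma_0$ is the projection of $\ell$ and $\partial_\epsilon\gamma_\epsilon|_{\epsilon=0}=\ell$ modulo $TS$. For small $\epsilon>0$ the loop $\gamma_\epsilon$ lies in $V$. Its free homotopy class there is the \emph{push-off} of $\ell$; it is well defined because one may interpolate between any two choices. For each component $C$ of $N^\circ S$, this gives a homomorphism
\[
\delta_C:\pi_1(C)\to\pi_1(V_{i(C)}),
\]
defined up to conjugation, where $V_{i(C)}$ is the open leaf into which $C$ points.

If $S$ is a wall, $\theta$ is pulled back from the usual residue of $\omega$, a closed $1$-form on $S$ which defines the symplectic foliation. A loop $\gamma$ in $S$ is \emph{two-sided} if $NS$ is orientable along it. It then has lifts $\pm\ell$ to $N^\circ S$, and two push-offs $\gamma^\pm$. The characteristic loops are the lifts of two-sided loops in symplectic leaves, and none is twisted.

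\subsection{The category of integrations}

Lie groupoids are source-connected. Their bases and source fibres are Hausdorff, but their spaces of arrows need not be. We write $s,t$ for source and target and $1_x$ for the unit at $x$; the product $gh$ is defined when $s(g)=t(h)$. Sections always mean local sections of $s$. Vectors tangent to source fibres are identified with elements of the algebroid by right translation. Following~\cite{GL}, $\Gpd(B)$ denotes the category of integrations of an algebroid $B$, with morphisms inducing the identity on $B$, and $\GpdH(B)$ is the subcategory of Hausdorff integrations.

We use the following known results. The first part is from~\cite{Deb} and~\cite[\S1.2]{AZ}, and the second from~\cite[\S1.3]{GL} and~\cite[\S2]{dHL}.

\begin{theorem}\label{known}
A generically tangent algebroid $B$ has a source-simply-connected integration $\Sigma(B)$. Let $\Kk(B)\subset\Sigma(B)$ be the union of the images of all sections $b$ with $t\circ b=\id$.
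\begin{enumerate}
\item $\Kk(B)$ is an embedded normal subgroupoid, $s:\Kk(B)\to M$ is a local diffeomorphism, and $\Sigma(B)/\Kk(B)$ is the adjoint (that is, terminal) integration.
\item The map $\Nn\mapsto\Sigma(B)/\Nn$ is an equivalence from the poset of wide normal subgroupoids of $\Sigma(B)$ which are open subsets of $\Kk(B)$ to $\Gpd(B)$. The quotient is Hausdorff if and only if $\Nn$ is closed in $\Sigma(B)$.
\end{enumerate}
\end{theorem}

Thus $\Kk(B)$ is a sheaf of groups on $M$. Over $V$, the groupoid $\Sigma(B)$ is the fundamental groupoid, and the stalk $\Kk(B)_p$ is $\pi_1(V,p)$. Over any orbit, conjugation shows that $\Kk(B)$ is a covering space. Since source fibres are connected, the components of this covering are the conjugacy classes. Hence:
\begin{equation}\label{subsheaf}
\begin{gathered}
\Gpd(B)\text{ is the poset of subsheaves of groups of }\Kk(B)\\
\text{which are locally constant along each orbit.}
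\end{gathered}
\end{equation}

\begin{remark}
Every integration of $A=T^*_\pi M$ is a symplectic groupoid (cf.~\cite{AZ}). Indeed, the multiplicative symplectic form on $\Sigma(A)$~\cite{MX} equals $t^*\omega-s^*\omega$ over $V$, up to a sign convention. By density it is invariant under multiplication by sections of $\Kk(A)$, so it descends to each quotient. In the holomorphic case $\Sigma(A)$ is a holomorphic groupoid~\cite{LSX}. Sections of $\Kk(A)$ are holomorphic over $V$, hence everywhere, so all integrations are holomorphic.
\end{remark}

\section{Flux and adjoint groupoids}\label{secflux}

In this section we compute $\Kk(A)$ for an arbitrary symplectic algebroid $(E,\omega)$, and then make the result explicit for log symplectic manifolds. The morphism $\lambda$ integrates to
\[
\Lambda:\Sigma(A)\to\Sigma(E),
\]
which is an isomorphism over $V$ and maps $\Kk(A)$ into $\Kk(E)$.

\subsection{Families of paths}

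A bisection $\beta$ of $\Sigma(B)$ acts by $\beta\cdot g=\beta(t(g))\,g$, preserving source fibres. A compactly supported time-dependent section $X_u$ of $B$ generates bisections $\beta_u$, starting at the units, with velocity $X_u\circ t\circ\beta_u$. We call these \emph{flow bisections}. Every arrow $g$ lies on one: join $1_{s(g)}$ to $g$ in the source fibre, and extend the velocity of this path to a time-dependent section. A \emph{unit chart} is a chart $U\times\RR^N$ around a unit in which $s$ is the projection and the units form the zero section.

Let $\II$ be $[0,1]$ or $[0,1]^2$. Let $W$ be a manifold with a base point $o$ and a smooth map $\varsigma:W\to M$, and put $x=\varsigma(o)$. A \emph{family} is a smooth map $c:\II\times W\to\Sigma(B)$ with $s\circ c_q=\varsigma$ for all $q\in\II$. We shrink $W$ around $o$ without comment.

\begin{lemma}\label{extend}
Let $g:\II\to s^{-1}(x)$ be smooth. Any family defined over $\partial\II$ with $c_q(o)=g(q)$ extends to a family over $\II$ with the same property.
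\end{lemma}

\begin{proof}
Join $1_x$ to $g(q)$ by paths depending smoothly on $q$, to obtain flow bisections $\beta_q$ depending smoothly on $q$ with $\beta_q(x)=g(q)$. Acting by $\beta_q^{-1}$ reduces us to the case $g\equiv1_x$. In a unit chart, a family is then a vector-valued function vanishing at $o$, and we extend it by linear interpolation in each variable of $\II$.
\end{proof}

Let $c_u$, $u\in[0,1]$, be a family in $\Sigma(E)$, and put $\gamma_u=t\circ c_u$. On $\varsigma^{-1}(V)$, which $\gamma_u$ maps into $V$, define the $1$-form
\[
\Phi(c)=\int_0^1\gamma_u^*(\iota_{\dot c_u}\omega)\,du .
\]
It is additive under concatenation. Stokes' theorem gives, for families over an interval and a square respectively,
\begin{gather}
d\Phi(c)=\gamma_1^*\omega-\gamma_0^*\omega,\label{stokes1}\\
\Phi(c|_{\partial\II})=\pm dh,\qquad h=\int_{\II}\omega(\partial_uc,\partial_rc)\,du\,dr.\label{stokes2}
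\end{gather}
The velocities $\partial_uc,\partial_rc$ lie in $E$, so $h$ is smooth on all of $W$. The form $\Phi(c)$ extends over $W$ in two situations.

First, if $c=\Lambda\tilde c$ for a family $\tilde c$ in $\Sigma(A)$ with velocity $\alpha_u\in\Gamma(\gamma_u^*T^*M)$, then
\begin{equation}\label{smoothflux}
\Phi(c)=\int_0^1\gamma_u^*\alpha_u\,du
\end{equation}
is a smooth $1$-form on $W$.

Second, suppose that $W\subset M$ is open and the $c_u$ are sections. For $X\in E_p$, let $X^L$ be the left translate to $c_u(p)$ of $T1(\rho X)-X\in\ker Tt$. Then $X\mapsto Tc_u(\rho X)-X^L$ takes values in $\ker Ts$, and defines a bundle map $E\to\gamma_u^*E$ which lifts $T\gamma_u$ through the anchors. Hence $\Phi(c)$ extends to a section of $E^*$, and~\eqref{stokes1}, \eqref{stokes2} hold on $W$ by continuity. If $c_u(x)=1_x$, write $T_xc_u=T_x1+j$ with $j:T_xM\to E_x$. Then
\begin{equation}\label{jet}
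T_x\gamma_u=1+\rho j,\quad\text{and its lift to $E_x$ is }\ 1+j\rho .
\end{equation}

\begin{definition}
Let $H^1_x(E)$ be the space of germs at $x$ of closed sections of $E^*$, modulo differentials of smooth functions. For $k\in\Kk(E)_x$, choose a family of sections $c$ joining the units to the section of $\Kk(E)$ through $k$. The \emph{flux} of $k$ is
\[
\Flux(k)=[\Phi(c)]\in H^1_x(E).
\]
\end{definition}

The form $\Phi(c)$ is closed by~\eqref{stokes1}. Since $s^{-1}(x)$ is simply connected, any two choices of $c$ are homotopic by Lemma~\ref{extend}, so the class is well defined by~\eqref{stokes2}. Concatenation shows that $\Flux$ is a homomorphism.

\subsection{Lifting theorem}

Let $\Pp=\Sigma(E)/\Kk(E)$ be the adjoint groupoid of $E$, and $P_x$ its source fibre over $x$, so that $\pi_1(P_x,1_x)=\Kk(E)_x$. The morphism $\lambda$ has constant rank along each orbit of $E$. The right translates of its image therefore define a regular foliation of $P_x$. Let $L_x$ be the leaf through $1_x$, and put
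\[
I_x=\Lambda^{-1}(\Kk(E)_x).
\]
This is a closed subgroup of the isotropy group of $\Sigma(A)$, containing $\Kk(A)_x$, with Lie algebra $\ker\lambda_x$. That Lie algebra is abelian, since $\{f,f'\}=\pm\omega(\lambda df,\lambda df')$ vanishes to second order at $x$ when $d_xf,d_xf'\in\ker\lambda_x$. So the identity component is $I_x^0=\exp(\ker\lambda_x)$.

The velocity of a path in $L_x$ lifts through $\lambda$, so the source fibre of $\Sigma(A)$ over $x$ submerges onto $L_x$. It is a simply connected principal $I_x$-bundle over $L_x$, whence
\[
\pi_1(L_x,1_x)=I_x/I_x^0 .
\]

\begin{lemma}\label{separate}
If $\xi\in\ker\lambda_x$ and $\exp\xi$ lies in the closure of the units of $\Sigma(A)$, then $\xi=0$.
\end{lemma}

\begin{proof}
Let $W\subset\Sigma(A)$ be a neighbourhood of $o=\exp\xi$, and take $\varsigma=s$. By Lemma~\ref{extend}, there is a family $\tilde c$ with $\tilde c_0(g)=1_{s(g)}$, $\tilde c_1(g)=g$ and $\tilde c_u(o)=\exp u\xi$. The family $c=\Lambda\tilde c$ satisfies $c_u(o)=1_x$, so we may assume that it lies in a unit chart. There it is homotopic with fixed ends, by linear interpolation, to $c'_u=u\,c_1$. By~\eqref{stokes2},
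\[
\Phi(c)-\Phi(c')=\pm dh\quad\text{on }W\cap s^{-1}(V).
\]
Both velocities of the homotopy vanish at $o$, so $d_oh=0$.

If $g\in W$ is a unit over $V$, the path $c'_u(g)$ is constant, and so the covector $\Phi(c')_g$ is zero. Such units accumulate at $o$, and $\Phi(c)$ is smooth by~\eqref{smoothflux}. Hence $\Phi(c)_o=0$.

On the other hand, $\Phi(c)_o=\int_0^1\xi\circ T_o\gamma_u\,du$. Since $c_u(o)$ is a unit, $T_o\gamma_u-T_os$ takes values in $\im\rho_x$, which $\xi$ annihilates. Thus $\xi\circ T_os=0$, and $\xi=0$ because $s$ is a submersion.
\end{proof}

\begin{theorem}\label{lifting}
Let $(E,\omega)$ be a symplectic algebroid over $M$, and let $x\in M$.
\begin{enumerate}
\item The projection $I_x\to\pi_1(L_x)$ restricts to an isomorphism
\[
\Kk(A)_x\;\cong\;\ker\Big(\pi_1(L_x)\longrightarrow\Kk(E)_x\xrightarrow{\ \Flux\ }H^1_x(E)\Big).
\]
\item If $g\in I_x$ satisfies $\Flux(\Lambda g)=0$ and is a limit of elements of $\Kk(A)|_V$, then $g\in\Kk(A)$.
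\end{enumerate}
\end{theorem}

\begin{proof}
Let $k\in\Kk(A)_x$, and let $b$ be the section of $\Kk(A)$ through it. Joining the units to $b$ in $\Sigma(A)$, we see from~\eqref{smoothflux} that $\Flux(\Lambda k)$ is represented by a closed smooth $1$-form, so it vanishes. If moreover $k\in I_x^0$, then $\Lambda b$ is a section of $\Kk(E)$ through $1_x$, so it consists of units near $x$. The same is then true of $b$ over $V$, and $k=1_x$ by Lemma~\ref{separate}. So the map in \textit{i)} is defined and injective.

For surjectivity, let $g\in I_x$ have $\Flux(\Lambda g)=0$. In Steps 1--3 we find an element of $\Kk(A)_x$ in $gI_x^0$.

\step{1}{Reduction to a bisection through the unit.}

Every covector is the value of an exact form, so $g=\beta_1(x)$ for flow bisections $\beta_u$ of $\Sigma(A)$ generated by exact forms $dH_u$. The Hamiltonian flow $\phi_u=t\circ\beta_u$ preserves $\omega$. Let $b$ now be the section of $\Kk(E)$ through $\Lambda g$, and define a local bisection $\kappa$ of $\Sigma(E)$ by
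\[
b=\Lambda\beta_1\cdot\kappa .
\]
Then $\kappa(x)=1_x$, and $t\circ\kappa=\phi_1^{-1}$ preserves $\omega$. Write $T_x\kappa=T_x1+j$. By~\eqref{jet}, $1+j\rho$ lies in the subgroup of $\mathrm{Sp}(E_x)$ which fixes $\ker\rho_x$ pointwise. This subgroup is connected, being an extension of a symplectic group by a unipotent group. Choose a path $R_u$ in it from $1$ to $1+j\rho$. Since $R_u-1$ vanishes on $\ker\rho_x$, there is a smooth path $j_u$ from $0$ to $j$ with $R_u=1+j_u\rho$. In a unit chart centred at $x$, put
\[
\kappa_u(p)=u\,\kappa(p)+(j_u-uj)\,p .
\]
This family joins the units to $\kappa$, and $\kappa_u(x)=1_x$. The maps $\psi_u=t\circ\kappa_u$ are local diffeomorphisms at $x$, as $\det(1+\rho j_u)=\det R_u=1$, and $\psi_u^*\omega=\omega$ on $E_x$.

The family $\kappa_u$, followed by $\Lambda\beta_u\cdot\kappa$, joins the units to $b$. The second part contributes the exact form $d\int_0^1H_u\circ\phi_u\circ\psi_1\,du$ to the flux. Since the flux vanishes, $\Phi(\kappa_\bullet)=df$ for a smooth function $f$ near $x$.

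\step{2}{Deforming $\kappa_u$ to a Hamiltonian family.}

Define sections of $E^*$ by
\[
\sigma_u=\Phi(\kappa_\bullet|_{[0,u]})-u\,df .
\]
Then $\sigma_0=\sigma_1=0$ and $d\sigma_u=\psi_u^*\omega-\omega$. The velocity of $\kappa_u$ vanishes at $x$, so $\sigma_u$ vanishes at $x$; by Step 1, so does $d\sigma_u$. Near $x$ we can therefore define sections $Y=Y_{u,r}$ of $E$, for $r\in[0,1]$, by
\[
\iota_Y(\omega+r\,d\sigma_u)=-\sigma_u .
\]
They vanish at $x$, and vanish identically for $u=0,1$. For fixed $u$, let $\eta_{u,r}$ be the local bisections which they generate with $r$ as time. Put $\chi_{u,r}=t\circ\eta_{u,r}$ and $\kappa_{u,r}=\kappa_u\cdot\eta_{u,r}$. Since $\iota_Y\sigma_u=0$,
\[
\partial_r\big[(1-r)\chi_{u,r}^*\sigma_u\big]
=\chi_{u,r}^*\big(-\sigma_u+(1-r)\iota_Yd\sigma_u\big)
=\chi_{u,r}^*\,\iota_Y\psi_u^*\omega .
\]
Integrating in $r$ gives $\Phi(\kappa_{u,\bullet})=-\sigma_u$.

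The family $\kappa'_u=\kappa_{u,1}$ again joins the units to $\kappa$, with $\kappa'_u(x)=1_x$. Applying~\eqref{stokes2} to $[0,u]\times[0,1]$, we get
\[
\Phi(\kappa'_\bullet|_{[0,u]})=\Phi(\kappa_\bullet|_{[0,u]})-\sigma_u+dh_u=d(uf+h_u),
\]
where $h_u$ is smooth in all variables. Differentiating in $u$ shows that $\kappa'_u$ has velocity $\lambda(df_u)\circ\psi'_u$, where $\psi'_u=t\circ\kappa'_u$ and $f_u=(f+\partial_uh_u)\circ(\psi'_u)^{-1}$.

\step{3}{Lifting to $\Sigma(A)$.}

Let $\tilde\kappa_u$ be the family of sections of $\Sigma(A)$ which starts at the units and has velocity $df_u\circ\psi'_u$. Then $\Lambda\tilde\kappa_u=\kappa'_u$. In particular the path $\tilde\kappa_u(x)$ stays in $I_x$, so $\tilde\kappa_1(x)\in I_x^0$. The section $\beta_1\cdot\tilde\kappa_1$ has target map $\phi_1\phi_1^{-1}=\id$, so it lies in $\Kk(A)$. Its value at $x$ is $g\,\tilde\kappa_1(x)\in gI_x^0$. This proves \textit{i)}.

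\step{4}{Limits.}

In \textit{ii)}, we may now write $g=k\exp\xi$ with $k\in\Kk(A)_x$ and $\xi\in\ker\lambda_x$. Let $\tilde b$ be the section of $\Kk(A)$ through $k$, and let $g_n\to g$ with $g_n\in\pi_1(V,p_n)$. The elements $\tilde b(p_n)^{-1}g_n$ converge to $\exp\xi$. Their images under $\Lambda$ converge to $1_x$ within $\Kk(E)$, where the units form an open set. As $\Lambda$ is injective over $V$, these elements are units for large $n$. By Lemma~\ref{separate}, $\xi=0$.
\end{proof}

\subsection{The normal crossing case}

Now let $(M,D,\omega)$ be log symplectic. We determine both $\Kk(A)$ and its failure to be closed, using the description of $\Sigma(T_DM)$ in Appendix~\ref{app}.

\begin{theorem}[Local classification]\label{local}
Let $(M,D,\omega)$ be a log symplectic manifold.
\begin{enumerate}
\item Let $x$ lie in a stratum $S\subset D$, let $v\in N^\circ_xS$, and let $\Ll_v$ be the characteristic leaf through $v$. Then
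\[
\Kk(A)_x\;\cong\;\pi_1(L_x)\;\cong\;\{\text{untwisted classes in }\pi_1(\Ll_v,v)\}.
\]
On the local component of $V$ into which $v$ points, the section of $\Kk(A)$ through a class represents its push-off.
\item If $g_n\in\pi_1(V,p_n)$ converges in $\Sigma(A)$ to some $g\notin\Kk(A)$, then infinitely many $g_n$ represent the push-off of a twisted characteristic loop.
\item The push-off of any twisted characteristic loop is represented by all the terms of such a sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{i)} Let $g\in I_x$. By Lemma~\ref{extend}, we may compute $\Flux(\Lambda g)$ from a family $c$ such that the path $c_u(x)$ is the image of a path in $\Sigma(A)$. Its velocity lies in $\im\lambda=(\ker\rho)^\omega$, while the lift of $T\gamma_u$ to $E$ preserves $\ker\rho$. So $\Phi(c)$ vanishes on $\ker\rho_x$, and is exact by Lemma~\ref{poincare}. Thus the flux vanishes on all of $\pi_1(L_x)$, and Theorem~\ref{lifting} gives the first isomorphism.

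Let $C$ be the component of $N^\circ S$ containing $v$. By Proposition~\ref{logtan}\,\textit{i)}, the map $g\mapsto gv$ identifies $P_x$ with the covering of $C$ defined by the untwisted classes. It carries the foliation of $P_x$ to $\ker\theta$, which gives the second isomorphism. The last assertion follows from Proposition~\ref{logtan}\,\textit{ii)}.

\textit{ii)} The point $x=s(g)=t(g)$ lies in $D$. By Proposition~\ref{logtan}\,\textit{iii)}, $\Lambda g$ fixes some $v\in N^\circ_xS$, so it defines a class in $\pi_1(C,v)$, and infinitely many $g_n$ represent its push-off. If $g(u)$ joins $1_x$ to $g$ in the source fibre, this class is represented by the characteristic loop $\Lambda g(u)\,v$. Were it untwisted, $g$ would lie in $I_x$, and then in $\Kk(A)$ by Theorem~\ref{lifting}\,\textit{ii)}.

\textit{iii)} Let $\ell$ be a twisted characteristic loop at $v\in N^\circ_xS$. Lifting its velocity through $\lambda$, we get $g\in\Sigma(A)$ with $\Lambda g=[\ell]\in\pi_1(C,v)$. Take a flow bisection $\beta$ through $g$, and put $\psi=t\circ\beta$. Proposition~\ref{logtan}\,\textit{ii)}, applied to $\Lambda\beta$, gives a smooth curve $\zeta_\epsilon$ with $\zeta_0=0$ such that $\exp(\zeta_\epsilon)\,\Lambda\beta(p_\epsilon)$ represents the push-off of $\ell$. Here $p_\epsilon=(\epsilon v,0)$.

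The arrow $\exp\zeta_\epsilon$ is obtained by integrating the constant velocity $\zeta_\epsilon$ along the path $q_\epsilon(u)=(u\zeta_\epsilon)\cdot\psi(p_\epsilon)$. For $\epsilon\neq0$, the covector corresponding to this velocity is
\[
\alpha_\epsilon(u)=\iota_{\zeta_\epsilon}\omega=\mathrm{Re}\sum_a m_a\frac{dz_a}{z_a}+m'\cdot dy\qquad\text{at }q_\epsilon(u).
\]
The coefficients are smooth in $(\epsilon,u)$ and vanish at $\epsilon=0$. By~\eqref{monomial}, $z_a(q_\epsilon(u))$ is $\epsilon$ times a nowhere vanishing smooth function. So $\alpha_\epsilon$ extends to a smooth family of cotangent paths across $\epsilon=0$. Integrating them gives a smooth curve $k_\epsilon$ in $\Sigma(A)$ with $\Lambda k_\epsilon=\exp\zeta_\epsilon$. For small $\epsilon>0$, the arrows $k_\epsilon\,\beta(p_\epsilon)$ represent the push-off of $\ell$, and they converge to $k_0g$. Since $\Lambda(k_0g)=[\ell]$ is twisted, it is not in $\Kk(E)$, and so $k_0g\notin\Kk(A)$.
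\end{proof}

\section{Classification of groupoids}

In this section $(M,D,\omega)$ is an arbitrary log symplectic manifold. We first classify all of its symplectic groupoids, and then the Hausdorff ones. For compact $D$, we restate the results in terms of a graph of groups.

\subsection{All integrations}

By a \emph{family of loops} over an open set $U\subset M$ we mean a smooth map $\ell:[0,1]\times U\to\Pp$ such that each $\ell_p$ is a loop in $L_p$ based at $1_p$. For $p\in V_i$, the leaf $L_p$ is simply $V_i$.

\begin{theorem}[Global classification]\label{all}
The category $\Gpd(T^*_\pi M)$ is equivalent to the poset of collections of subgroups
\[
K_p\subset\pi_1(L_p),\qquad p\in M,
\]
such that, for every family of loops $\ell$ over an open set $U$, the set $\{p\in U:[\ell_p]\in K_p\}$ is open and is a union of symplectic leaves of $U$. The order is inclusion, and $K_p$ is the fundamental group of the source fibre over $p$.
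\end{theorem}

\begin{proof}
By~\eqref{subsheaf} and Theorem~\ref{local}\,\textit{i)}, it suffices to show that the sections of $\Kk(A)$ are, locally, exactly the maps $p\mapsto[\ell_p]$. Every section has this form: join it to the units by Lemma~\ref{extend}, and project to $\Pp$.

Conversely, let $\ell$ be a family of loops near $x$. Lift $\ell_x$ to a path in $\Sigma(A)$ ending in $\Kk(A)_x$, and apply Lemma~\ref{extend}. We get a family $\ell'$ which represents a section and has $\ell'_x=\ell_x$. We must show that $[\ell_p]=[\ell'_p]$ for $p$ near $x$.

Fix a chart centred at $x$ and a set $T$ of its branches, possibly empty, with intersection $D_T$. On $s^{-1}(D_T)\subset\Pp$, the left translates of $\prod_{a\in T}\FF_a\subset\ker\rho$ form a subbundle of $\ker Ts$. Its $\omega$-orthogonal in $\ker Ts$ has constant rank and contains the right translates of $\im\lambda$. It equals them over the dense subset $D_T^\circ\subset D_T$ of points on no other branch. It is therefore a regular foliation, whose leaf through $1_p$ contains $L_p$, with equality for $p\in D^\circ_T$. Covering $\ell_x$ by a chain of foliation charts shows that $\ell_p$ and $\ell'_p$ are homotopic in this leaf for all $p\in D_T$ near $x$. The finitely many sets $D_T^\circ$ cover the chart, so the claim follows.
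\end{proof}

When $D$ is a smooth real hypersurface, its foliation is defined by a closed $1$-form and has no holonomy. A loop in a leaf therefore has a \emph{continuation} to each nearby leaf, obtained by following a chain of plaques.

\begin{corollary}\label{smoothall}
Let $D$ be a smooth real hypersurface. Then $\Gpd(T^*_\pi M)$ is equivalent to the poset of collections of normal subgroups $K_F\subset\pi_1(F)$, one for each symplectic leaf $F$ of $M$, with the following property. If $F\subset D$ and $[\gamma]\in K_F$, then $\gamma$ is two-sided, and its two push-offs and all of its sufficiently close continuations have classes in the chosen subgroups.
\end{corollary}

\begin{proof}
For $x\in F\subset D$, Theorem~\ref{local}\,\textit{i)} identifies $\Kk(A)_x$ with the two-sided classes in $\pi_1(F,x)$. The section through $[\gamma]$ is represented by a smooth family of leafwise loops extending $\gamma$. These are the continuations over $D$, and the push-offs over $V$. So the stated property is openness in $\Kk(A)$. Local constancy along $F$ amounts to giving a single normal subgroup of $\pi_1(F)$.
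\end{proof}

\subsection{Hausdorff integrations}

We regard a collection $K=(K_i)$ of normal subgroups $K_i\subset\pi_1(V_i)$ as a set of free homotopy classes of loops in $V$.

\begin{theorem}[Hausdorff classification]\label{haus}
Restriction to $V$ is an equivalence between $\GpdH(T^*_\pi M)$ and the poset of collections $K$ of normal subgroups $K_i\subset\pi_1(V_i)$ such that:
\begin{itemize}
\item[\textup{(H1)}] for every two-sided loop $\gamma$ in a symplectic leaf of a wall, $\gamma^+\in K$ if and only if $\gamma^-\in K$;
\item[\textup{(H2)}] $K$ does not contain the push-off of any twisted characteristic loop.
\end{itemize}
\end{theorem}

\begin{proof}
A collection $K$ is the same as a normal subgroupoid $\Nn_V$ of the fundamental groupoid of $V$ consisting of loops. It is closed in $\Sigma(A)|_V$. If $\Nn$ is open in $\Kk(A)$ and restricts to $\Nn_V$, then $\Nn_V$ is dense in $\Nn$. So if $\Nn$ is also closed, it is the closure $\overline{\Nn_V}$ in $\Sigma(A)$.

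Conversely, suppose that $\overline{\Nn_V}$ is an open subset of $\Kk(A)$. It then consists of the germs of those sections of $\Kk(A)$ whose values over $V$ lie in $\Nn_V$. This property is preserved by products, inverses and conjugation by bisections, so $\overline{\Nn_V}$ is a wide normal subgroupoid. By Theorem~\ref{known}, the Hausdorff integrations therefore correspond, compatibly with inclusion, to those $K$ for which $\overline{\Nn_V}$ is contained in $\Kk(A)$ and is open there.

By parts \textit{ii)} and \textit{iii)} of Theorem~\ref{local}, containment is equivalent to (H2). Assume it. If $\overline{\Nn_V}$ is open and $\gamma^+\in K$, then the element of $\Kk(A)$ defined by $\gamma$ lies in $\overline{\Nn_V}$. So does a section through it, and hence $\gamma^-\in K$. By symmetry, (H1) holds.

Now assume (H1). Let $k\in\overline{\Nn_V}$, and let $b$ be the section of $\Kk(A)$ through $k$, over a coordinate polydisc $U$ centred at $s(k)$. The components of $U\cap V$ are indexed by the signs of the real coordinates $z_a$. On each of them $b$ represents a single free homotopy class. On at least one this class is in $K$, because $b(U)$ is a neighbourhood of $k$ in $\Kk(A)$. Two components which differ in one sign meet along a wall. By Theorem~\ref{local}\,\textit{i)}, applied at a point of that wall, their classes are the two push-offs of one leafwise loop. So (H1) implies that all the classes are in $K$. Hence $b(U)\subset\overline{\Nn_V}$, and $\overline{\Nn_V}$ is open.
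\end{proof}

Condition (H1) holds for $K_i=\pi_1(V_i)$ and is preserved by intersections. There is thus a smallest collection $K^{\min}$ satisfying it.

\begin{corollary}\label{criteria}
Let $(M,D,\omega)$ be a log symplectic manifold.
\begin{enumerate}
\item A Hausdorff symplectic groupoid exists if and only if $K^{\min}$ satisfies \textup{(H2)}.
\item The adjoint groupoid is Hausdorff if and only if there are no twisted characteristic loops. This is the case if $D$ is simple, or if $D$ is real and $\dim M\le4$.
\item The source-simply-connected groupoid is Hausdorff if and only if every characteristic loop with contractible push-off is contractible in its characteristic leaf.
\end{enumerate}
\end{corollary}

\begin{proof}
Part \textit{i)} is immediate. The criterion in \textit{ii)} says that $\Kk(A)$ is closed, by Theorem~\ref{local}, and it clearly holds for simple $D$. Suppose that $D$ is real and $\dim M\leq4$. A twisted characteristic loop would project to a nonconstant leafwise loop in a stratum of codimension at least two. That stratum must be a two-dimensional symplectic leaf. By~\eqref{imlambda}, $\omega$ is then nondegenerate on the rank two bundle $\ee$, and orients it. This is impossible, because exchanging the two branches reverses the orientation.

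For \textit{iii)}, suppose that $\Sigma(A)$ is Hausdorff. By (H2), a characteristic loop with contractible push-off is untwisted. It defines an element of $\Kk(A)$ in the closure of the units, which must be a unit. Conversely, assume the stated condition. Twisted loops are not contractible, so by Theorem~\ref{local}\,\textit{ii)} any limit $g$ of units lies in $\Kk(A)$. If $s(g)\in D$, the section through $g$ consists of units on some local component of $V$, so $g$ is a unit by Theorem~\ref{local}\,\textit{i)}. The units are therefore closed.
\end{proof}

\begin{example}
A connected holomorphic log symplectic manifold with simple normal crossings has no walls and no twisted loops. Its Hausdorff symplectic groupoids thus correspond to all the normal subgroups of $\pi_1(M\setminus D)$. For $\CC P^2$ with a smooth cubic this group is $\ZZ/3$, and there are exactly two. Neither is source-simply-connected, since the characteristic leaves are the fibres $\CC^*$ of $N^\circ D$.
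\end{example}

\subsection{The graph of groups}

Let $C$ be a component of $N^\circ S$, and $\widetilde C$ its universal cover. On $\widetilde C$ the residue has a primitive $J:\widetilde C\to\ee^*$. It is equivariant for a \emph{period homomorphism}
\[
\per_C:\pi_1(C)\to\mathrm{Aff}(\ee^*),
\]
whose linear part is dual to the monodromy of $\ee$. The following is the classical argument for foliations defined by closed forms, with an extra step because $C$ is not compact.

\begin{prop}\label{complete}
If $D$ is compact, the fibres of $J$ are connected and simply connected, and $J$ is onto. An element $\gamma\in\pi_1(C)$ is freely homotopic to a characteristic loop if and only if $\per_C(\gamma)$ has finite order. Such a loop is twisted if and only if $\per_C(\gamma)\ne1$.
\end{prop}

\begin{proof}
Fix a metric on $E$, and give $\ee$ its standard flat metric. For $\mu\in\ee^*$, let $X_\mu$ be the vector field on $\widetilde C$ of least pointwise norm with $dJ(X_\mu)=\mu$. It is linear in $\mu$. It has bounded norm, because $D$ is covered by finitely many compact pieces of charts, in which $\omega^{-1}$ is bounded and $\ee$ is spanned by part of the frame~\eqref{action}.

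Consider a trajectory of $X_\mu$ over a bounded time interval. Its projection to $D$ has bounded speed, so it has a limit. In a chart at this limit, $y$ and the logarithms of all the $z_a$, whether they are base or fibre coordinates on $N^\circ S$, have bounded derivative along the trajectory. So the trajectory converges in $C$, and $X_\mu$ is complete. The time-one flows of the $X_\mu$ give a diffeomorphism $J^{-1}(0)\times\ee^*\cong\widetilde C$, which proves the first claim.

It follows that $\gamma$ is freely homotopic to a characteristic loop exactly when $\per_C(\gamma)$ has a fixed point. An affine map whose linear part has finite order has a fixed point exactly when it has finite order itself. In that case it is conjugate to its linear part.
\end{proof}

\begin{definition}
As in~\cite{GL}, form a graph with a vertex for each open leaf $V_i$, an edge for each wall with orientable normal bundle, and a half-edge for each of the other walls. To the vertex $i$ we attach the group $\pi_1(V_i)$. To the wall $D_j$ we attach
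\[
Q_j=\Big\{\gamma\in\pi_1(D_j):\ \gamma\text{ is two-sided and }\textstyle\int_\gamma\theta=0\Big\},
\]
with the push-off homomorphisms $\delta_j^\pm:Q_j\to\pi_1(V_{j^\pm})$ in the two normal directions at the base point. For a half-edge, $j^+=j^-$.
\end{definition}

\begin{theorem}[Compact degeneracy locus]\label{graph}
Suppose that $D$ is compact.
\begin{enumerate}
\item $\GpdH(T^*_\pi M)$ is equivalent to the poset of collections of normal subgroups $K_i\subset\pi_1(V_i)$ such that
\begin{equation}\label{edge}
(\delta_j^+)^{-1}K_{j^+}=(\delta_j^-)^{-1}K_{j^-}
\end{equation}
for every wall $D_j$, and such that the group $\per_C\big(\delta_C^{-1}K_{i(C)}\big)$ is torsion-free for every $C$. The second condition is vacuous if $D$ is simple.
\item If $D$ is a smooth real hypersurface, $\Gpd(T^*_\pi M)$ is equivalent to the poset of collections of normal subgroups $K_i\subset\pi_1(V_i)$ and subgroups
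\[
R_j(a)\subset(\delta_j^+)^{-1}K_{j^+}\cap(\delta_j^-)^{-1}K_{j^-},\qquad a\in\RR,
\]
such that $\{a:q\in R_j(a)\}$ is open for each $q\in Q_j$, and
\[
R_j\big(a+\textstyle\int_\gamma\theta\big)=\gamma R_j(a)\gamma^{-1}\qquad\text{for all }\gamma\in\pi_1(D_j).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For a wall, $J$ descends to the universal cover $\widetilde D_j$. By Proposition~\ref{complete}, its level sets are the universal covers of the symplectic leaves. So each level $a$ identifies the two-sided classes in the fundamental group of the corresponding leaf with $Q_j$, and (H1) becomes~\eqref{edge}. The same proposition turns (H2) into torsion-freeness. This proves \textit{i)}.

For \textit{ii)}, let $R_j(a)\subset Q_j$ correspond to the subgroup $K_F$ of Corollary~\ref{smoothall}, where $F$ is the leaf covered by the level $a$. The deck transformation $\gamma$ shifts levels by $\int_\gamma\theta$ and changes the identification by conjugation, which gives the equivariance. Continuation of a loop does not change the element of $Q_j$, which gives the openness.
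\end{proof}

\begin{remark}\label{compare}
In the proper case, $Q_j$ is the group of two-sided classes of a compact leaf, and on an edge~\eqref{edge} is the condition of~\cite{GL}. On a half-edge, $\delta_j^-$ differs from $\delta_j^+$ by conjugation with a one-sided loop, so~\eqref{edge} says that $(\delta_j^+)^{-1}K_{j^+}$ is normal in $\pi_1(D_j)$. The arXiv version of~\cite{GL} imposes no condition at half-edges. The next example shows that one is needed.
\end{remark}

\begin{example}
Let $\varphi$ be the quarter turn of $T^2=\RR^2/\ZZ^2$, and let $M$ be the quotient of $\RR\times S^1\times T^2$ by $(a,\vartheta,p)\mapsto(a+1,-\vartheta,\varphi p)$, with
\[
\omega=\frac{d\vartheta}{\sin\vartheta}\wedge da+\omega_{T^2}.
\]
This is proper, and its graph has one vertex and two half-edges. The vertex group is $\ZZ^2\rtimes_{-1}\ZZ$, in which $K=\ZZ\times0\subset\ZZ^2$ is normal. The loop $(1,0)$ in a leaf $T^2\subset D$ has push-offs $(1,0)\in K$ and $\pm(0,1)\notin K$. So no Hausdorff groupoid restricts to $K$.
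\end{example}

\begin{example}
On $S^1\times T^3$, take $\omega=\frac{d\vartheta}{\sin\vartheta}\wedge\alpha+\beta$, where $\alpha,\beta$ are constant forms on $T^3$ with $\alpha\wedge\beta\neq0$. The graph has two vertices joined by two edges, and both edge groups are $Q=\ZZ^3\cap\ker\alpha$. The Hausdorff groupoids correspond to pairs of subgroups $K_1,K_2\subset\ZZ^3$ with $K_1\cap Q=K_2\cap Q$.

If $Q$ has rank two, the structure is proper, and there are uncountably many non-Hausdorff integrations. Indeed, with $K_i=\ZZ^3$ we may take $R_j=Q$ on any open set invariant under the periods, and $R_j=0$ elsewhere. If $Q$ has smaller rank, the periods are dense in $\RR$, so each $R_j$ is constant. The integrations are then the quadruples $(K_1,K_2,R_1,R_2)$ with $R_j\subset Q\cap K_1\cap K_2$. When $Q=0$, all of them are Hausdorff.
\end{example}

\begin{example}\label{nohaus}
We construct a compact log symplectic $6$-manifold, with real divisor, which has no Hausdorff integration. By Corollary~\ref{criteria}, this is the least possible dimension for a real divisor.

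Let $X=\CC P^1$, with height function $h$ and the log symplectic form $h^{-1}\omega_{\mathrm{area}}$. Let $c$ exchange the factors of $X\times X$, let $a$ multiply both affine coordinates by $i$, and put $b=ac$. These maps generate a group $G\cong\ZZ/4\times\ZZ/2$, in which $a^2=b^2$. Let $Y\to S^2$ be the connected $G$-cover branched at four points, with monodromies $a,a^{-1},b,b^{-1}$. Give $Y$ an invariant area form, and let $G$ act diagonally on the log symplectic manifold $X\times X\times Y$.

The nontrivial stabilizers on $Y$ are $\langle a\rangle$ and $\langle b\rangle$, so every nontrivial stabilizer on the product contains $a^2$. This element has finitely many fixed points, all lying over the poles of $X$. The quotient is therefore a log symplectic manifold except for isolated quotient singularities away from the divisor. By Cavalcanti, Fern\'andez and Mu\~noz~\cite[Theorem 3.3 and its proof]{CFM}, each singularity $\CC^3/\Gamma$ can be replaced by an algebraic resolution carrying a symplectic form, without changing the form outside a small neighbourhood. Let $M$ be the result.

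Let $X_+=\{h>0\}$, a disc. The space $(X_+\times X_+\times Y)/G$ deformation retracts to $Y/G=S^2$. Resolutions of $\CC^3/\Gamma$ are simply connected~\cite[Theorem 4.1]{Ver}, so by van Kampen's theorem the corresponding open leaf $V_+$ of $M$ is simply connected.

Choose $p$ on the equator and a path $y(u)$ in $Y$ from $y_0$ to $cy_0$. The path $(p,p,y(u))$, with the constant normal vector $(\partial_h,\partial_h)$, is tangent to $\ker\theta$. In $M$ it closes up to a characteristic loop which exchanges the two branches. Its push-off lies in $V_+$, so it is contractible and belongs to every $K$. Thus (H2) always fails, and $\GpdH(T^*_\pi M)$ is empty.
\end{example}

\appendix

\section{Local computations for the log tangent bundle}\label{app}

In this appendix we prove the two facts about $E=T_DM$ used in Theorem~\ref{local}. Neither involves $\omega$. For related descriptions of the groupoids of $E$, see~\cite{GL} for smooth real divisors and~\cite{Wen} for complex branches. We fix a point $x$ in a stratum $S\subset D$, and a chart centred at $x$.

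\subsection{Closed logarithmic forms}

\begin{lemma}\label{poincare}
A closed section $\tau$ of $E^*$ which vanishes on $\ker\rho_x$ is the differential of a smooth function near $x$.
\end{lemma}

\begin{proof}
The Euler vector field $Z$ of the chart is a section of $E$ with $Z(x)\in\ker\rho_x$. So $\tau(Z)$ vanishes at $x$, and $f(p)=\int_0^1\tau(Z)(rp)\,dr/r$ is a smooth function with $Z(f)=\tau(Z)$. The form $\tau-df$ is closed and annihilates $Z$, so it is invariant under dilations. Its coefficients along the real and imaginary parts of $dz_a/z_a$ are therefore constant, and they vanish at $x$. Its coefficients along $dy$ are smooth and homogeneous of degree $-1$. Hence $\tau=df$.
\end{proof}

\subsection{Loops near a stratum}

Over $S$, the groupoid $\Sigma(E)$ acts on $NS$ by $g\,[Ts(X)]=[Tt(X)]$, for $X\in T_g\Sigma(E)$. Let $g$ be an arrow from $x$ to $x$, let $\beta$ be a flow bisection through $g$, and put $\psi=t\circ\beta$. Within one chart, the flow of a section of $E$ multiplies each $z_a$ by a nowhere vanishing function. Passing through finitely many charts, we find that near $x$
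\begin{equation}\label{monomial}
\psi^*z_a=\nu_a\,z_{\sigma(a)}^\dagger ,
\end{equation}
where $\sigma$ is a permutation, the $\nu_a$ are smooth and nowhere zero, and $\dagger$ is either the identity or conjugation, depending on $a$. The action of $g$ on $N_xS$ is given by the same formula with $\nu_a(x)$ in place of $\nu_a$.

The map $(p,\zeta)\mapsto\exp(\zeta)\,\beta(p)$, for $p$ near $x$ and small $\zeta\in\ee\times\RR^m$, is a chart of $\Sigma(E)$ around $g$. By~\eqref{action}, this arrow has equal source and target exactly when
\begin{equation}\label{loopeq}
e^{\zeta_a}\,\nu_a(p)\,z^\dagger_{\sigma(a)}(p)=z_a(p)\ \text{ for all }a,\qquad \zeta'=y(p)-y(\psi(p)).
\end{equation}
For $p\in V$ there is at most one small solution $\zeta$.

\begin{prop}\label{logtan}
For $v\in N_x^\circ S$, let $C$ be the component of $N^\circ S$ containing $v$, and put $p_\epsilon=(\epsilon v,0)$.
\begin{enumerate}
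\item The map $g\mapsto gv$ is a universal covering $s^{-1}(x)\to C$, so the stabilizer of $v$ is $\pi_1(C,v)$. Its subgroup of untwisted classes is $\Kk(E)_x$.
\item If $gv=v$, there is a smooth curve $\zeta_\epsilon$ with $\zeta_0=0$ such that, for small $\epsilon>0$, the arrow $\exp(\zeta_\epsilon)\beta(p_\epsilon)$ lies in $\pi_1(V,p_\epsilon)$ and represents the push-off of $g$. If $g\in\Kk(E)_x$, these arrows lie on the section of $\Kk(E)$ through $g$.
\item If $g_n\in\pi_1(V,p_n)$ converges to an arrow $g$ at $x$, then $g$ fixes some $v\in N^\circ_xS$, and infinitely many $g_n$ represent the push-off of $g\in\pi_1(C,v)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{i)} The action groupoid of $\Sigma(E)|_S$ on $N^\circ S$ is source-simply-connected and has algebroid $T(N^\circ S)$. It is therefore the fundamental groupoid, which proves the first claim. The monodromy of $\ee$ along the class $g$ is given by $\sigma$ and $\dagger$. An element of $\Kk(E)_x$ acts trivially on $N_xS$, so it fixes $v$ and is untwisted. Conversely, if $g$ fixes $v$ and is untwisted, then $\nu_a(x)=1$ for all $a$. Taking $\zeta_a=-\log\nu_a(p)$ solves~\eqref{loopeq} for all $p$ near $x$, and gives a section of $\Kk(E)$ through $g$.

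\textit{ii)} At $p=p_\epsilon$, the factor $\epsilon$ cancels from the first equations in~\eqref{loopeq}. Since $gv=v$, there is a smooth solution $\zeta_\epsilon$ with $\zeta_0=0$, and for $g\in\Kk(E)_x$ it agrees with the solution above. By Lemma~\ref{extend}, there are paths $c_u(\epsilon)$ from $1_{p_\epsilon}$ to $\exp(\zeta_\epsilon)\beta(p_\epsilon)$ depending smoothly on $\epsilon$. By the definition of the action, the loops $t(c_u(\epsilon))$ have normal derivative $c_u(0)\,v$ at $\epsilon=0$. So they represent the push-off of $g$.

\textit{iii)} For $p\in V$, let $\hat z(p)$ be obtained from $z(p)$ by rescaling the block of coordinates in each cycle of $\sigma$ by a positive number, so that each block has norm one. The first equations in~\eqref{loopeq} are unchanged when $z$ is replaced by $\hat z$. Pass to a subsequence for which $\hat z(p_n)$ converges to some $v$. Since $g_n=\exp(\zeta_n)\beta(p_n)$ with $\zeta_n\to0$, we get $\nu_a(x)v^\dagger_{\sigma(a)}=v_a$, that is, $gv=v$. Each block of $v$ is nonzero, so these equations force every $v_a$ to be nonzero.

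For small $\delta>0$, let $O$ be the set of points with $|y|<\delta$ at which each block of $z$ has norm in $(0,\delta)$, and each block of $\hat z$ is within $\delta$ of the corresponding block of $v$. This is a connected subset of $V$, on which~\eqref{loopeq} has a continuous small solution. The resulting loops all lie in one free homotopy class. They include $g_n$ for large $n$, and the arrows of \textit{ii)} for small $\epsilon>0$.
\end{proof}

\end{document}
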